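# Wick rotations, a trilogarithm, and the third-order energy of dilute Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate in closed form the ladder and ring integrals that make up the $(k_Fa)^3$ term in the ground-state energy of a dilute Fermi gas, for any number of spin components. In two dimensions, we evaluate the ladder diagrams of all orders through a single generating function.

## 1. Introduction

### 1.1. Background and motivations

Consider fermions of mass $M$ in three dimensions, with $g$ equally populated spin states, Fermi momentum $k_F$, and a contact interaction of scattering length $a$. Perturbation theory gives the energy per particle as

$$
\frac EN=\frac{k_F^2}{2M}\left\{\frac35+(g-1)\left[\frac{2k_Fa}{3\pi}+\frac{4(11-2\log2)}{35\pi^2}(k_Fa)^2+\big(\mathbf L+(g-3)\mathbf R\big)(k_Fa)^3\right]+\cdots\right\}.
$$

The second-order coefficient was found in 1957 by Huang–Yang [8] and Lee–Yang [12]. The third order was studied by de Dominicis–Martin [4], Efimov–Amusia [5], Baker [1] and Bishop [3]. It has since been recomputed in effective field theory [7, 9, 11, 13], with the numerical outcome $\mathbf L\approx0.075573$ and $\mathbf R\approx0.057388$. To our knowledge, neither constant has been evaluated exactly.

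We take the known double integrals for these constants as their definitions. Put

$$
\Omega=\{(s,\kappa)\in(0,\infty)^2: s^2+\kappa^2<1\},\qquad D=1-s^2-\kappa^2,
$$

$$
\ell(x)=\log\left|\frac{1+x}{1-x}\right|,\qquad \varphi(x)=2x+(1-x^2)\ell(x).
$$

The particle–particle and hole–hole ladders add up to [9]

$$
\mathbf L=\frac{48}{\pi^3}\iint_\Omega s^2\kappa\, I\left(R^2-\frac{\pi^2I^2}{3}\right)ds\,d\kappa, \tag{1.1.1}
$$

where

$$
I=\min\Big\{\kappa,\frac D{2s}\Big\},\qquad R=\frac{\varphi(s+\kappa)+\varphi(s-\kappa)}{2s}.
$$

The particle–hole ring is an integral of the cubed Lindhard function at imaginary frequency (see [11]):

$$
\mathbf R=\frac2{\pi^4}\int_0^\infty\!\!\int_0^\infty[\operatorname{Re}F(x+iy)]^3\,dx\,dy,\qquad F(z)=2z+(1-z^2)\log\frac{z+1}{z-1}. \tag{1.1.2}
$$

In two dimensions, the expansion parameter is $\alpha=-1/\log(k_Fa)$, and [2, 10]

$$
\frac EN=\frac{k_F^2}{4M}\Big\{1+(g-1)\big[\mathbf M_1\alpha+\mathbf M_2\alpha^2+\big(\mathbf M_3+(g-3)(2\log2-1)\big)\alpha^3\big]+\cdots\Big\}.
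$$

Here the ladder diagrams of order $n$ contribute

$$
\mathbf M_n=\frac{32}{\pi n}\iint_\Omega s\kappa\,\operatorname{Im}(W^n)\,ds\,d\kappa, \tag{1.1.3}
$$

with

$$
W=\begin{cases}\log\dfrac{D+\sqrt{D^2-4s^2\kappa^2}}{2\kappa}+\dfrac{i\pi}2,& s+\kappa\le1,\\[3mm] \log s+i\arcsin\dfrac{D}{2s\kappa},& s+\kappa>1.\end{cases}
$$

The values $\mathbf M_1=1$ and $\mathbf M_2=\frac34-\log2$ are classical [6]. The next coefficient is quoted numerically, as $\mathbf M_3\approx0.16079$ [2].

### 1.2. Statement of results and plan of proof

Throughout, $\lambda=\log2$, $G$ is Catalan's constant, and $\operatorname{Li}_3(z)=\sum_{n\ge1}z^n/n^3$. Set

$$
\Theta=8\operatorname{Im}\operatorname{Li}_3\Big(\frac{1+i}2\Big)+4\lambda G-\frac{3\pi^3}{16}-\frac{\pi\lambda^2}4=0.909191\ldots \tag{1.2.1}
$$

**Theorem 1.2.1 (Three dimensions).** *We have*

$$
\mathbf R=\frac{17\pi^2+64\lambda-52}{90\pi^3}=0.0573879\ldots, \tag{1.2.2}
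$$

$$
\mathbf L=\frac{124+632\lambda-19\pi^2-180\,\Theta}{90\pi^3}=0.0755732\ldots \tag{1.2.3}
$$

*In particular, the third-order coefficient for spin $\frac12$ is*

$$
\mathbf L-\mathbf R=\frac{88+284\lambda-18\pi^2-90\,\Theta}{45\pi^3}=0.018185\ldots
$$

**Theorem 1.2.2 (Two dimensions).** *For $|t|<3$, we have*

$$
\sum_{n=0}^\infty\mathbf M_{n+1}\frac{t^n}{n!}=\frac{16\,(2^{-t}+2t)}{(t+2)^2(t+4)}\,\frac{\Gamma(1+t)}{[\Gamma(1+t/2)]^2}. \tag{1.2.4}
$$

*In particular,*

$$
\mathbf M_3=\frac{\pi^2}{12}+\lambda^2+\frac{5\lambda}2-\frac{23}8=0.160788\ldots,
$$

*and, as $n\to\infty$,*

$$
\mathbf M_{n+1}=\frac4\pi\frac{(-1)^n\,n!}{3^{n+1}}\Big[1+O\big((3/5)^n\big)\Big]. \tag{1.2.5}
$$

Both expansions in §1.1 are thus explicit through third order, and the new formulae agree with the published numerical values. Our theorems concern the perturbative coefficients. We do not estimate the remainders in the many-body problem.

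In §2, we collect the single integrals that will be needed. In §3, we prove (1.2.2) by combining Green's formula with Wick rotations. In §4, we prove (1.2.3) in coordinates where all but one of the terms can be integrated as beta functions. The remaining term produces $\Theta$. In §5, another contour deformation proves Theorem 1.2.2.

## 2. Some logarithmic integrals

### 2.1. Elementary moments

Write $P=1-x^2$, and define

$$
A_j=\int_0^1x^{2j}\operatorname{artanh}x\,dx,\qquad B_j=\int_0^1x^{2j+1}\operatorname{artanh}^2x\,dx,
$$

$$
w_j=\int_0^1P^j\,dx,\qquad N_j=\int_0^1P^j\ell^2\,dx.
$$

**Lemma 2.1.1 (Moments of logarithms).** *These integrals take the following values.*

| $j$ | $w_j$ | $A_j$ | $B_j$ | $N_j$ |
|---|---|---|---|---|
| $0$ | $1$ | $\lambda$ | $\lambda$ | $\frac{\pi^2}3$ |
| $1$ | $\frac23$ | $\frac\lambda3+\frac16$ | $\frac{2\lambda}3+\frac1{12}$ | $\frac{2\pi^2}9-\frac43$ |
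| $2$ | $\frac8{15}$ | $\frac\lambda5+\frac3{20}$ | $\frac{23\lambda}{45}+\frac{19}{180}$ | $\frac{8\pi^2}{45}-\frac43$ |
| $3$ | $\frac{16}{35}$ | $\frac\lambda7+\frac{11}{84}$ | $\frac{44\lambda}{105}+\frac{47}{420}$ | $\frac{16\pi^2}{105}-\frac{56}{45}$ |

*Moreover,*

$$
\begin{aligned}
\int_0^1x\varphi\,dx&=1,&\int_0^1\varphi^2\,dx&=\frac43+\frac{8\pi^2}{45},\\
\int_0^1P\varphi^2\,dx&=\frac{16\pi^2}{105},&\qquad\int_0^1x^3\varphi^2\,dx&=\frac{34+32\lambda}{45}.
\end{aligned} \tag{2.1.1}
$$

*Proof.* Integrate by parts, choosing polynomial primitives that vanish at $x=1$. This gives

$$
A_j=\frac1{2j+1}\Big(\lambda+\sum_{k=1}^j\frac1{2k}\Big),\qquad B_j=\frac{A_0+\dots+A_j}{j+1},\qquad \int_0^1xP^j\ell\,dx=\frac{w_j}{j+1}.
$$

Next, $N_0=4\int_0^\infty y^2\operatorname{sech}^2y\,dy=\pi^2/3$. Since $(xP^j)'=(2j+1)P^j-2jP^{j-1}$, we have

$$
(2j+1)N_j-2jN_{j-1}=-\frac{4w_{j-1}}j\qquad(j\ge1).
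$$

This fills the table. On expanding $\varphi=2x+P\ell$, the four integrals in (2.1.1) become, in order,

$$
\tfrac23+\tfrac12w_1,\qquad \tfrac43+2w_1+N_2,\qquad \tfrac8{15}+\tfrac43w_2+N_3,\qquad \tfrac23+8(A_2-A_3)+4(B_1-2B_2+B_3).
$$

The table gives the stated values. ∎

### 2.2. A trilogarithmic constant

**Lemma 2.2.1 (An integral for $\Theta$).** *We have*

$$
\int_0^{\pi/2}\operatorname{artanh}(\cos\theta)\operatorname{artanh}(\sin\theta)\,d\theta=\Theta .
$$

*Proof.* With $\tau=\tan(\theta/2)$, the integral equals

$$
2\int_0^1\log\tau\,\log\frac{1-\tau}{1+\tau}\,\frac{d\tau}{1+\tau^2}
=\int_0^1\Big[\log^2(1-\tau)-\log^2\frac{1-\tau}\tau-\log^2(1+\tau)+\log^2\frac{1+\tau}\tau\Big]\frac{d\tau}{1+\tau^2}.
$$

Put $dm=du/(1+(u-1)^2)$ and $K(c,c')=\int_c^{c'}\log^2|u|\,dm$. The substitutions $u=1-\tau$, $1-1/\tau$, $1+\tau$ and $1+1/\tau$ turn the four terms into

$$
K(0,1)-K(-\infty,0)-K(1,2)+K(2,\infty)=2K(0,1)+2K(2,\infty)-K(-\infty,\infty).
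$$

By termwise integration,

$$
K(0,1)=\operatorname{Im}\int_0^1\frac{\log^2u}{1-i-u}\,du=2\operatorname{Im}\operatorname{Li}_3\Big(\frac{1+i}2\Big).
$$

The map $u\mapsto2/u$ preserves $dm$, and

$$
\int_0^1\log u\,dm=\int_0^{\pi/4}\log(1-\tan\theta)\,d\theta=\frac{\pi\lambda}8-G.
$$

Hence $K(2,\infty)=\int_0^1(\lambda-\log u)^2\,dm=K(0,1)+2\lambda G$.

Finally, Poisson's formula for $\operatorname{Re}(\log^2z)$ at the point $1+i$ of the upper half-plane reads

$$
\frac1\pi\Big[K(-\infty,\infty)-\frac{\pi^3}4\Big]=\frac{\lambda^2}4-\frac{\pi^2}{16}.
$$

Together, these evaluations give (1.2.1). ∎

## 3. The ring diagram in three dimensions

### 3.1. Wick rotations of the Lindhard function

Let $Q$ be the open first quadrant. Suppose that $h$ is holomorphic in $Q$, continuous on $\overline Q$, and $O(|z|^{-3/2})$ at infinity. Cauchy's theorem then gives the Wick rotation

$$
\int_0^{i\infty}h(z)\,dz=\int_0^\infty h(x)\,dx. \tag{3.1.1}
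$$

We use it both to move integrals and to produce a vanishing identity. The same two uses are made for products of Bessel functions in [14, §2].

The function $F$ in (1.1.2) extends continuously from $Q$ to $\overline Q$, and is $O(1/|z|)$ at infinity. It is purely imaginary on the imaginary axis and real on $[1,\infty)$. On $[0,1]$, its boundary value is $\varphi-i\pi P$.

**Lemma 3.1.1 (Reduction to the unit interval).** *We have*

$$
\operatorname{Re}\iint_QF^3\,dx\,dy=\pi\int_0^1x\,(\pi^2P^3-3P\varphi^2)\,dx, \tag{3.1.2}
$$

$$
3\operatorname{Re}\iint_QF^2\overline F\,dx\,dy=\pi\int_0^1(2-3x+x^3)(\pi^2P^2-\varphi^2)\,dx. \tag{3.1.3}
$$

*Proof.* We apply Green's formula

$$
\iint_Q\frac{\partial f}{\partial\bar z}\,dx\,dy=\frac1{2i}\Big(\int_0^\infty-\int_0^{i\infty}\Big)f\,dz.
$$

In both applications, $f$ is continuous on $\overline Q$ and is $O(|z|^{-3/2})$ at infinity, while $\partial f/\partial\bar z$ is integrable. The formula therefore follows by exhausting $Q$ with translated quarter discs.

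First take $f=\bar zF^3$. On the imaginary axis $\bar z=-z$, so (3.1.1) yields

$$
\iint_QF^3\,dx\,dy=-i\int_0^\infty xF^3\,dx.
$$

Taking real parts proves (3.1.2).

Next take $f=F^2\overline\Phi$, where $\Phi(z)=\int_0^zF(z')\,dz'$ grows logarithmically at infinity. As $\Phi$ is real on the imaginary axis, we may apply (3.1.1) to $F^2\Phi$ and obtain

$$
\iint_QF^2\overline F\,dx\,dy=\frac1{2i}\int_0^\infty F^2(\overline\Phi-\Phi)\,dx=-\int_0^\infty F^2\operatorname{Im}\Phi\,dx. \tag{3.1.4}
$$

Here $\operatorname{Im}\Phi$ equals $-\pi(x-x^3/3)$ on $[0,1]$ and $-2\pi/3$ on $[1,\infty)$.

A third application of (3.1.1), to $F^2$, shows that $\operatorname{Re}\int_0^\infty F^2\,dx=0$. We may thus add $2\pi/3$ to $\operatorname{Im}\Phi$ without changing the real part of (3.1.4). This removes the range $x>1$ and leaves (3.1.3). ∎

### 3.2. Evaluation of the ring

*Proof of (1.2.2).* Since $4(\operatorname{Re}F)^3=\operatorname{Re}(F^3+3F^2\overline F)$, Lemma 3.1.1 gives

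$$
2\pi^3\mathbf R=\pi^2\int_0^1\big[xP^3+(2-3x+x^3)P^2\big]dx-2\int_0^1(1-x^3)\varphi^2\,dx .
$$

The first integral is $\frac18+\frac{16}{15}-\frac12+\frac1{24}=\frac{11}{15}$. By (2.1.1), the second is $(26+8\pi^2-32\lambda)/45$. Therefore $2\pi^3\mathbf R=(17\pi^2+64\lambda-52)/45$. ∎

## 4. The ladder diagrams in three dimensions

The line $s+\kappa=1$ divides $\Omega$ into a triangle, on which $I=\kappa$, and a circular segment $C$, on which $I=D/(2s)$. Accordingly, we split

$$
\frac{\pi^3}3\mathbf L=16\iint_\Omega s^2\kappa\, I\Big(R^2-\frac{\pi^2I^2}3\Big)ds\,d\kappa=X_\triangle+X_C. \tag{4.0.1}
$$

In this section, $u=s+\kappa$ and $v=s-\kappa$, so that $ds\,d\kappa=\frac12du\,dv$.

### 4.1. The triangle

**Proposition 4.1.1 (Contribution of the triangle).** *We have* $X_\triangle=\dfrac{74\pi^2}{945}-\dfrac29$.

*Proof.* In the variables $u,v$,

$$
X_\triangle=\frac12\iint_{|v|<u<1}(u-v)^2\Big\{[\varphi(u)+\varphi(v)]^2-\frac{\pi^2}{12}(u^2-v^2)^2\Big\}du\,dv .
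$$

The integrand is invariant under $(u,v)\mapsto(v,u)$ and $(u,v)\mapsto(-u,-v)$. So the integral is a quarter of the integral over $[-1,1]^2$. Discarding the terms that are odd in each variable, we find

$$
X_\triangle=\int_0^1\Big(\frac43-P\Big)\varphi^2dx-2\Big(\int_0^1x\varphi\,dx\Big)^2-\frac{\pi^2}{24}\int_0^1\!\!\int_0^1(u^2+v^2)(u^2-v^2)^2du\,dv .
$$

The double integral equals $16/105$, and (2.1.1) supplies the rest. ∎

### 4.2. Hyperbolic coordinates on the segment

On $C$ we have $u>1$ and $|v|<1$. For the rest of §4, let $a,b$ be the coordinates defined by

$$
\ell(u)=a+b,\qquad \ell(v)=a-b,
$$

that is, $u=\coth\frac{a+b}2$ and $v=\tanh\frac{a-b}2$. With $\rho=\sinh a+\sinh b$, the addition formulae give

$$
s=\frac{\cosh a}\rho,\qquad \kappa=\frac{\cosh b}\rho,\qquad D=\frac{2(\sinh a\sinh b-1)}{\rho^2},\qquad ds\,d\kappa=\frac{da\,db}{\rho^2}. \tag{4.2.1}
$$

Thus $C$ corresponds to $\{a,b>0:\ \sinh a\sinh b>1\}$. The reflection $s\leftrightarrow\kappa$ exchanges $a$ and $b$. On the arc $D=0$, we have $s=\tanh a$ and $\kappa=\tanh b$.

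Since $sR=2s(1-\kappa b)+Da$, expansion of (4.0.1) gives

$$
X_C=8S-2U, \tag{4.2.2}
$$

where

$$
S=\iint_C\kappa\Big[4sD(1-sa)^2+4D^2a+\frac{D^3}s\Big(a^2-\frac{\pi^2}{12}\Big)\Big]ds\,d\kappa,\qquad U=16\iint_C\kappa^2D^2ab\,ds\,d\kappa .
$$

We have applied the reflection to the first term of $S$.

**Lemma 4.2.1 (Beta reduction).** *For integers $m\ge-1$ and $j\ge0$, and any polynomial $f$,*

$$
\iint_C\kappa\, s^mD^jf(a)\,ds\,d\kappa=2^j\,\mathrm B(j+1,m+j+2)\int_0^1x^{m+2j+2}f(\operatorname{artanh}x)\,dx,
$$

*where $\mathrm B$ is Euler's beta function. Consequently,*

$$
S=\frac{437}{7350}+\frac{724\lambda}{11025}-\frac{\pi^2}{1680}. \tag{4.2.3}
$$

*Proof.* Fix $a>0$. Then $\rho$ ranges over $(\rho_0,\infty)$, where $\rho_0=\cosh^2a/\sinh a$. By (4.2.1),

$$
\kappa\,db=\frac{d\rho}\rho,\qquad D=\frac{2(\rho-\rho_0)\sinh a}{\rho^2}.
$$

Integration in $b$ therefore produces

$$
(2\sinh a)^j\cosh^ma\int_{\rho_0}^\infty\frac{(\rho-\rho_0)^j}{\rho^{m+2j+3}}\,d\rho=2^j\,\mathrm B(j+1,m+j+2)\frac{\tanh^{m+2j+2}a}{\cosh^2a}.
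$$

The substitution $x=\tanh a$ proves the first claim. Applying it term by term, we get

$$
S=\Big(\frac1{15}-\frac8{15}A_3+\frac4{21}B_3\Big)+\frac4{15}A_3+\frac2{35}\Big(B_3-\frac{\pi^2}{96}\Big).
$$

Lemma 2.1.1 turns this into (4.2.3). ∎

### 4.3. The mixed term

**Proposition 4.3.1 (Contribution of the mixed term).** *We have*

$$
U=\frac\Theta3+\frac{68\pi^2}{945}-\frac{30022\lambda+3404}{33075}. \tag{4.3.1}
$$

*Proof.* By the reflection, we may replace $\kappa^2$ in $U$ by $(s^2+\kappa^2)/2=(1-D)/2$. Also, $4ab=\ell(u)^2-\ell(v)^2$. Hence

$$
U=\iint_{u>1,\ u^2+v^2<2}(D^2-D^3)\big[\ell(u)^2-\ell(v)^2\big]du\,dv,\qquad D=1-\frac{u^2+v^2}2 .
$$

In each term, we first integrate over the variable that is absent from the logarithm. Along a horizontal or vertical chord of the disc $u^2+v^2<2$, of half-length $y$, the polynomial $D^2-D^3$ integrates to

$$
p(y)=\tfrac4{15}y^5-\tfrac4{35}y^7 .
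$$

We also need

$$
q(v)=\int_0^1(D^2-D^3)\,du=\tfrac8{105}+\tfrac2{15}(1-v^2)-\tfrac18(1-v^2)^3 .
$$

Then $U=U_1+U_2$, where

$$
U_1=2\int_0^1q\,\ell^2\,dv,\qquad U_2=\Big(\int_1^{\sqrt2}-\int_0^1\Big)p\big(\sqrt{2-x^2}\big)\,\ell(x)^2\,dx .
$$

By Lemma 2.1.1,

$$
U_1=\frac{16}{105}N_0+\frac4{15}N_1-\frac14N_3=\frac{68\pi^2}{945}-\frac2{45}. \tag{4.3.2}
$$

For $U_2$, parametrize the arc by $s=\cos\theta$ and $\kappa=\sin\theta$. Along it,

$$
a=\operatorname{artanh}\cos\theta,\quad b=\operatorname{artanh}\sin\theta,\quad u^2=1+\sin2\theta,\quad v^2=1-\sin2\theta .
$$

Substitute $x=u$ in the first integral and $x=v$ in the second. This gives

$$
U_2=\int_0^{\pi/4}\big[v\,p(v)(a+b)^2-u\,p(u)(a-b)^2\big]d\theta .
$$

We have $u\,p(u)=h_++h_-$ and $v\,p(v)=h_+-h_-$, where

$$
h_+=\tfrac4{105}(4+3\sin^22\theta-3\sin^42\theta)=\frac16-\frac{\cos8\theta}{70},\qquad h_-=\tfrac4{105}(9\sin2\theta-5\sin^32\theta).
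$$

The symmetry $\theta\mapsto\frac\pi2-\theta$ now yields

$$
U_2=2\int_0^{\pi/2}(ab\,h_+-a^2h_-)\,d\theta . \tag{4.3.3}
$$

By Lemma 2.2.1, $\int_0^{\pi/2}ab\,d\theta=\Theta$. Next, $da/d\theta=-1/\sin\theta$ and $db/d\theta=1/\cos\theta$. Integration by parts, the same symmetry, and the substitution $x=\cos\theta$ give

$$
\begin{aligned}
\int_0^{\pi/2}ab\cos8\theta\,d\theta&=-\frac14\int_0^{\pi/2}\frac{a\sin8\theta}{\cos\theta}\,d\theta\\
&=-32A_3+48A_2-20A_1+2A_0=\frac{38\lambda-34}{105}.
\end{aligned}
$$

That substitution also shows that

$$
\int_0^{\pi/2}a^2(9\sin2\theta-5\sin^32\theta)\,d\theta=18B_0-40(B_1-B_2)=\frac{106\lambda+8}9 .
$$

So (4.3.3) becomes

$$
U_2=\frac\Theta3-\frac{38\lambda-34}{3675}-\frac{8(106\lambda+8)}{945}.
$$

Adding (4.3.2) proves (4.3.1). ∎

*Proof of (1.2.3).* Insert (4.2.3) and (4.3.1) into (4.2.2), to obtain

$$
X_C=\frac{92+316\lambda}{135}-\frac{281\pi^2}{1890}-\frac{2\Theta}3 .
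$$

With Proposition 4.1.1, this gives

$$
\frac{\pi^3}3\mathbf L=\frac{62+316\lambda}{135}-\frac{19\pi^2}{270}-\frac{2\Theta}3 .
$$

This is (1.2.3), and the proof of Theorem 1.2.1 is complete. ∎

## 5. Ladder diagrams of all orders in two dimensions

### 5.1. A contour deformation

For real $t$ with $|t|<1$, define

$$
Z(t)=\iint_\Omega s\kappa\,\operatorname{Im}e^{tW}\,ds\,d\kappa .
$$

On $\Omega$ we have $\log s\le\operatorname{Re}W\le-\log\kappa$ and $0\le\operatorname{Im}W\le\pi/2$. Dominated convergence therefore permits termwise integration, and (1.1.3) gives

$$
\frac{32}\pi Z(t)=t\sum_{n=0}^\infty\mathbf M_{n+1}\frac{t^n}{n!}. \tag{5.1.1}
$$

**Lemma 5.1.1 (Deformation onto the axes).** *For $-1<t<1$, we have $2Z(t)=Z_1(t)+\sin(\pi t/2)\,Z_2(t)$, where*

$$
Z_1(t)=\iint_{\substack{\kappa,y>0\\ \kappa^2+y^2<1}}\kappa^2y^t\Big[1-\frac{\kappa^2-y^2}{(\kappa^2+y^2)^2}\Big]dy\,d\kappa,
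$$

$$
Z_2(t)=\iint_{\substack{\kappa,x>0\\ \kappa(\kappa+x)<1}}\kappa^2x^t\Big[1-\frac1{(\kappa+x)^2}\Big]dx\,d\kappa .
$$

*Proof.* Fix $\kappa\in(0,1)$, and put $z=-ie^W$. Both branches in the definition of $W$ satisfy $\kappa z^2-Dz+\kappa s^2=0$. Solving for $s^2$, we get

$$
s^2=\frac z{\kappa+z}-\kappa z,\qquad 2s\,ds=\kappa\Big[\frac1{(\kappa+z)^2}-1\Big]dz .
$$

As $s$ runs from $0$ to $\sqrt{1-\kappa^2}$, the point $z$ travels from $\kappa^{-1}-\kappa$ to $-i\sqrt{1-\kappa^2}$. It stays in the closed fourth quadrant and avoids the origin.

On this set, $e^{tW}=(iz)^t$ with the principal branch. This power is holomorphic there, and it is integrable at the origin because $t>-1$. We may thus deform the path onto the two axes:

$$
2\int_0^{\sqrt{1-\kappa^2}}s\,e^{tW}ds=\kappa\Big(\int_0^{-i\sqrt{1-\kappa^2}}-\int_0^{\kappa^{-1}-\kappa}\Big)(iz)^t\Big[\frac1{(\kappa+z)^2}-1\Big]dz .
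$$

Put $z=-iy$ in the first integral and $z=x$ in the second. Then take imaginary parts, multiply by $\kappa$, and integrate over $\kappa$. The resulting double integrals converge absolutely, as the substitutions in §5.2 show. ∎

### 5.2. The generating function

*Proof of Theorem 1.2.2.* Write $c(t)=\Gamma(1+t)/[\Gamma(1+t/2)]^2$. By the duplication formula,

$$
\beta(t):=\int_0^{\pi/2}\sin^t\theta\,d\theta=\pi\,2^{-t-1}c(t).
$$

Inserting $\cos^2\theta$ or $\cos^4\theta$ into this integral multiplies it by $\frac1{t+2}$ or $\frac3{(t+2)(t+4)}$, respectively. In the polar coordinates $\kappa=r\cos\theta$, $y=r\sin\theta$, we therefore find

$$
Z_1(t)=\int_0^{\pi/2}\sin^t\theta\,\cos^2\theta\,\Big[\frac1{t+4}-\frac{\cos2\theta}{t+2}\Big]d\theta=\frac{2t\,\beta(t)}{(t+2)^2(t+4)}.
$$

In $Z_2$, put $\kappa=rw$ and $x=r(1-w)$, with $0<w<1$ and $0<r<w^{-1/2}$. Then

$$
Z_2(t)=\int_0^1w^{-t/2}(1-w)^t\Big[\frac1{t+4}-\frac w{t+2}\Big]dw=\frac{2t\,\mathrm B(1-t/2,\,1+t)}{(t+2)(t+4)}.
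$$

The reflection formula gives $\sin(\pi t/2)\,\mathrm B(1-t/2,1+t)=\pi t\,c(t)/(t+2)$. By Lemma 5.1.1,

$$
Z(t)=\frac{\pi t\,(2^{-t}+2t)\,c(t)}{2(t+2)^2(t+4)}.
$$

In view of (5.1.1), this proves (1.2.4) for $-1<t<1$.

The function $c$ has simple poles at the negative odd integers, and simple zeros at the negative even integers. Furthermore, $2^{-t}+2t$ vanishes at $t=-1$ and $t=-2$. The only singularities on the right of (1.2.4) are therefore simple poles at $t=-3,-5,\dots$, and the identity extends to $|t|<3$. The residue at $t=-3$ is $4/\pi$. Subtracting the principal parts at $-3$ and $-5$ gives (1.2.5).

Finally, we have

$$
c(t)=1+\frac{\pi^2}{24}t^2-\frac{\zeta(3)}4t^3+O(t^4),\qquad \frac{16}{(t+2)^2(t+4)}=1-\frac54t+\frac{17}{16}t^2-\frac{49}{64}t^3+O(t^4).
$$

Multiplying out recovers $\mathbf M_1=1$ and $\mathbf M_2=\frac34-\lambda$, and gives the stated value of $\mathbf M_3$. ∎

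**Remark.** By (1.2.4), every $\mathbf M_n$ is a polynomial in $\log2,\zeta(2),\dots,\zeta(n-1)$ with rational coefficients. For example,

$$
\mathbf M_4=\frac{261}{32}-\frac{51\lambda}8-\frac{15\lambda^2}4-\lambda^3+\frac{(3-4\lambda)\pi^2}{16}-\frac{3\zeta(3)}2=-0.06009\ldots
$$

By (1.2.5), the ladder series $\sum_n\mathbf M_n\alpha^n$ diverges for every $\alpha\ne0$. From fourth order on, the energy also contains diagrams that are neither ladders nor rings, and these are not evaluated here.
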